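# Algorithms with a Vanishing Optimality Gap for Quantity-Based Network Revenue Management

Claude

*Autonomous unpublished manuscript*

**Abstract.** In quantity-based network revenue management (NRM), a seller with limited resources accepts or rejects $T$ customers one at a time. The optimal policy comes from a dynamic program that is too large to solve. The best guarantees known for fast algorithms bound the revenue loss by an instance-dependent constant.

We show that the loss relative to the optimal policy can be driven to zero. Our algorithm takes gradient steps on bid prices until $\tau$ periods remain, and solves the dynamic program only for those periods. Uniformly in the horizon and the capacities, it loses at most $Ke^{-c\tau}$ for generic fares, and at most $K\tau^{-c}$ for arbitrary fares and rational resource consumption. No nondegeneracy is assumed. For a fixed network, this gives an $o(1)$ optimality gap with polylogarithmic planning time and no linear programs. The bounds hold even against a seller who foresees all but the last $\tau$ customers.

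## 1. Introduction

We study the NRM problem with finitely many customer types. A type consists of a fare and a bundle of resources, such as the legs of an itinerary. Each customer is accepted or rejected on arrival, and the seller maximizes expected revenue subject to capacity.

The optimal policy solves a dynamic program (DP) over the vector of remaining capacities. With $m$ resources and capacities proportional to $T$, this DP has on the order of $T^{m+1}$ states. The literature therefore replaces it with a deterministic linear program (DLP) and asks how much revenue the resulting policies lose.

The answer has improved in steps. Static bid prices lose $O(\sqrt T)$ (Talluri and van Ryzin 1998), and a single re-solve gives $o(\sqrt T)$ (Reiman and Wang 2008). Repeated re-solving gives $O(1)$ (Jasin and Kumar 2012, Bumpensanti and Wang 2020, Vera and Banerjee 2021). Sun, Wang and Zhou (2020) asked what is possible without solving any DLP and obtained $O(T^{3/8}\log^{5/4}T)$. Li and Zhang (2026) recently reached $O(1)$ under the same restriction.

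These bounds compare a policy with a relaxation, usually the hindsight optimum. Such a comparison has to stop at $O(1)$, because the optimal policy itself generally falls short of hindsight. It leaves open the question that motivates the approximations: can a fast algorithm earn as much as the DP? Existing policies need not do so. On a test instance of Sun et al. (2020), the re-solving rule of Vera and Banerjee (2021) stays a fixed amount below the DP at arbitrarily long horizons (Section 5).

We prove that a fast algorithm can match the DP up to a vanishing error in total revenue.

### 1.1. Overview of main results

Our central result, Theorem 2, concerns *safe* decisions. A decision is safe if some optimal solution of the current DLP uses it for a fixed fraction of the remaining customers. Take any policy that makes safe decisions until $\tau$ periods remain and acts optimally afterwards. Its gap to the optimal policy is at most

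- $Ke^{-c\tau}$, if the fares are generic;
- $K\tau^{-c}$, for all fares, if resource consumption is rational.

The constants do not depend on the horizon or the capacities. Up to an additive error $\varepsilon$, the problem therefore reduces to a DP with $O(\log(1/\varepsilon))$ periods in the first case and $\varepsilon^{-O(1)}$ periods in the second.

Theorem 1 shows that a primal-dual method finds safe decisions without solving a DLP. Table 1 compares the resulting algorithm with earlier ones. To our knowledge, it is the first NRM algorithm with an $o(1)$ gap whose planning time is polylogarithmic in $T$, and this remains true if LP solves are allowed.

Theorem 3 treats unknown stationary arrival probabilities. Any historical sample whose size tends to infinity, however slowly, suffices for a vanishing gap. Proposition 2 shows that the exponential rates in $\tau$ and in the sample size are sharp up to the constant in the exponent.

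**Table 1.** Bounds on the gap to the optimal policy. Our algorithm also solves a DP with $\tau=\lceil\log^2T\rceil$ periods.

| Work | Assumption | Gap | LPs solved |
|---|---|---|---|
| Reiman and Wang (2008) | none | $o(\sqrt T)$ | 2 |
| Jasin and Kumar (2012) | nondegenerate DLP | $O(1)$ | $O(\log T)$ |
| Bumpensanti and Wang (2020), Li et al. (2024) | none | $O(1)$ | $O(\log\log T)$ |
| Vera and Banerjee (2021) | none | $O(1)$ | $T$ |
| Sun et al. (2020) | generic fares | $O(T^{3/8}\log^{5/4}T)$ | 0 |
| Li and Zhang (2026) | none | $O(1)$ | 0 |
| This paper | rational consumption | $o(1)$ | 0 |
| This paper | generic fares | $O(T^{-p})$ for every $p$ | 0 |

As in the other rows of the table, the network is held fixed. Our final DP is still exponential in the network size, and our constants can be poor, especially the exponent $c$ when fares are tied. Vera and Banerjee (2021) and Li and Zhang (2026) also allow several actions per customer and Markovian arrivals, which we do not treat.

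### 1.2. Other related work

**Hybrid policies.** The idea of using a heuristic early and a DP near departure is due to Cooper and Homem-de-Mello (2007), who found that it performs well numerically. We prove that a suitable hybrid has a vanishing gap with a switching time that does not depend on $T$.

**Comparisons with the optimal policy.** Constant gaps to the DP are known for single-resource pricing (Wang and Wang 2022) and for selection with disappearing types (Arlotto et al. 2026). Anari et al. (2019) give multiplicative approximation schemes for certain laminar constraints. Exponentially small losses arise for nondegenerate restless bandits (Gast et al. 2023) and for allocation with delayed decisions (Xie et al. 2025). In those two settings the usual relaxation becomes tight, which does not happen here.

**Tools.** We use the compensated coupling of Vera and Banerjee (2021). Our safe decisions generalize their majority rule, which builds on Arlotto and Gurvich (2019). We also use the Bellman martingale (see Arlotto et al. 2014), the proximity argument of Cook et al. (1986), and primal averaging in dual subgradient methods (Nedić and Ozdaglar 2009). Our benchmark is an information relaxation in the sense of Brown et al. (2010). The main new ingredient is the construction in Appendix C, by which one policy catches up exactly with another when the DLP has many optimal solutions.

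## 2. Problem Formulation

There are $m$ resources with capacities $C\in\mathbb R^m_+$, and $n$ customer types. Type $j$ pays $r_j\ge0$ and consumes $A_j\in\mathbb R_+^m$, the $j$th column of $A=(a_{ij})$. Put $\bar r=\max_jr_j>0$ and $\bar a=\max\{1,\max_{ij}a_{ij}\}$. Unless marked otherwise, $\|\cdot\|$ is the maximum norm.

We count periods backward, so that $t$ customers remain at the start of period $t=T,\dots,1$. Types are independent across periods, and the customer in period $t$ has type $j$ with probability $\lambda_{t,j}\ge\underline\lambda>0$. The model of Sun et al. (2020) is the stationary case $\lambda_t=\lambda$.

Let $b_t$ be the capacity at the start of period $t$. Let $\Lambda_t\in\mathbb Z_+^n$ count the types in periods $t,\dots,1$, and let $\bar\Lambda_t=\mathbf E\Lambda_t$. Hoeffding's inequality and a variance bound give
$$\mathbf P(\|\Lambda_t-\bar\Lambda_t\|>\delta t)\le2ne^{-2\delta^2t},\qquad \mathbf E\|\Lambda_t-\bar\Lambda_t\|\le\sqrt t.\tag{1}$$

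The symbols $K,c$ denote positive constants that may change from line to line. They depend only on $A$, $r$, $\underline\lambda$, and on $\delta$ in statements that fix a $\delta$.

**Optimal policy.** Let $V_0=0$ and
$$V_t(b)=\sum_j\lambda_{t,j}\max\{V_{t-1}(b),\ r_j+V_{t-1}(b-A_j)\},\tag{2}$$
where the second term is omitted unless $A_j\le b$. The optimal expected revenue is $V^*=V_T(C)$. We write $V^\pi$ for the random revenue of a policy $\pi$, and call $V^*-\mathbf EV^\pi$ its *gap*.

**Linear programs.** There are $2n$ *decisions*: $j+$ accepts a type-$j$ customer and $j-$ rejects one. The opposite of decision $k$ is $\bar k$. For a vector $x$ indexed by decisions, $r^\top x$ and $Ax$ refer to its acceptance coordinates. For $b,d\ge0$, let
$$\phi(b,d)=\max\{r^\top x:\ x\ge0,\ Ax\le b,\ x_{j+}+x_{j-}=d_j\text{ for all }j\},\tag{3}$$
and let $X(b,d)$ be the set of optimal solutions. The DLP in period $t$ has data $(b_t,\bar\Lambda_t)$. The hindsight value is $V^{\rm HO}=\phi(C,\Lambda_T)$.

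**Partial hindsight.** Consider a seller who sees the first $T-\tau$ customers in advance and serves the last $\tau$ online. She earns
$$V^{\rm PH}_\tau=\mathbf E\max\{r^\top z+V_\tau(C-Az):\ z\in\mathbb Z^n_+,\ z\le\Lambda_T-\Lambda_\tau,\ Az\le C\}.$$
Thus $V^*\le V_\tau^{\rm PH}\le\mathbf EV^{\rm HO}$.

### 2.1. Asymptotic regime

We fix $A,r,\underline\lambda$ and let $T$ grow. The capacities are arbitrary. Following Reiman and Wang (2008), a policy is optimal on the fluid scale if its loss is $o(T)$, and on the diffusion scale if its loss is $o(\sqrt T)$. We call a policy *optimal on the unit scale* if
$$\lim_{T\to\infty}\ \sup_C\,(V^*-\mathbf EV^\pi)=0.$$
Equivalently, its regret against hindsight is within $o(1)$ of the smallest regret that any online policy can achieve.

Our faster rate uses the following condition.

**Assumption 1 (no ties).** The set $X(b,d)$ is a single point for all $b,d\ge0$.

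This follows from the general-position assumption of Sun et al. (2020). It holds for every $r$ outside finitely many hyperplanes, since an optimal edge of (3) is orthogonal to $r$ and has one of finitely many directions. It allows degenerate capacities and nonunique bid prices. It can fail, for example, when a through fare equals the sum of its leg fares.

Throughout the paper we suppose that Assumption 1 holds or that $A$ is rational, and we write
$$\psi(\tau)=\begin{cases}Ke^{-c\tau}&\text{under Assumption 1},\\ K\tau^{-c}&\text{if }A\text{ is rational.}\end{cases}$$

## 3. Optimal Algorithm on the Unit Scale

### 3.1. Preliminaries in linear programming

The *margin* of decision $k$ is
$$\mu_k(b,d)=\max\{x_k:\ x\in X(b,d)\}.$$
Note that $\mu_{j+}+\mu_{j-}\ge d_j$, and that $\mu_{j+}(b,d)\ge1$ implies $A_j\le b$. Put $\eta=\underline\lambda/4$. A decision $k$ in period $t$ is *safe* if
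$$\mu_k(b_t,\bar\Lambda_t)\ge\eta t.$$
Every type has at least one safe decision.

The following facts are standard (Hoffman 1952, Mangasarian and Shiau 1987).

**Lemma 1.** *There is a constant $\kappa\ge1$, depending only on $A$ and $r$, with the following properties.*

*(a) The functions $\phi$ and $\mu_k$ are $\kappa$-Lipschitz. Every point of $X(b,d)$ is within $\kappa\|(b,d)-(b',d')\|$ of $X(b',d')$.*

*(b) Suppose $x\ge0$ satisfies the equalities in (3), $Ax\le b+\delta\mathbf 1$, and $r^\top x\ge\phi(b,d)-\delta$, where $\delta\ge0$. Then $x$ is within $\kappa\delta$ of $X(b,d)$.*

### 3.2. Primal-dual algorithm

The algorithm has one integer parameter, $\tau$. In its first phase it keeps a list of types to accept. It refreshes the list by running the bid-price update of Sun et al. (2020) on expected demand and taking a majority vote over the iterations.

> **Algorithm 1 (ALG).**
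>
> **Phase I** (periods $T,\dots,\tau+1$). The update periods are $t_0=T$ and $t_{i+1}=t_i-\lceil t_i/\tau\rceil$. In an update period $t$:
>
> 1. Set $\rho=\min\{b_t/t,\bar a\mathbf 1\}$ coordinatewise, $\hat\lambda=\bar\Lambda_t/t$, and $\theta^1=0$.
> 2. For $l=1,\dots,\tau$, set
> $$y^l_j=\mathbf 1\{r_j>A_j^\top\theta^l\},\qquad \theta^{l+1}=\Big(\theta^l+\tau^{-1/2}\Big(\sum_j\hat\lambda_jy_j^lA_j-\rho\Big)\Big)^+.$$
> 3. Set $\mathcal A=\{j:\sum_ly_j^l\ge\tau/2\}$.
>
> In every period, accept the customer if her type is in $\mathcal A$ and her bundle fits.
>
> **Phase II** (periods $\tau,\dots,1$). Solve (2) from the state $(\tau,b_\tau)$ and follow the optimal policy.

Phase I has at most $1+\tau\log T$ updates, each costing $O(mn\tau)$ operations. Phase II visits at most $(\tau+1)^n$ capacity vectors, and at most $(\bar a\tau+1)^m$ if $A$ is integral. For a fixed network, with the forecasts $\bar\Lambda_t$ given, the total planning time is therefore $\tau^{O(1)}\log T$. Serving a customer takes $O(m)$ further operations.

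### 3.3. Regret analysis

**Theorem 1.** *There is a constant $\tau_0$ such that, for all $\tau_0\le\tau\le T$ and all $C$,*
$$V^*-\mathbf EV^{\rm ALG}\ \le\ V^{\rm PH}_\tau-\mathbf EV^{\rm ALG}\ \le\ \psi(\tau).$$
*In particular, Algorithm 1 with $\tau=\lceil\log^2T\rceil$ is optimal on the unit scale and has planning time polylogarithmic in $T$.*

The theorem combines two statements. The first says that Phase I is safe.

**Proposition 1.** *There are constants $\tau_0$ and $\delta_0>0$ with the following property. Let $\tau\ge\tau_0$, and let the list be computed in period $t$ from a probability vector $\hat\lambda$ with $\|\hat\lambda-\bar\Lambda_t/t\|\le\delta_0$. Then every decision made with this list in a period $u>\tau$ with $t-t/\tau\le u\le t$ is safe.*

The second is our central result. It applies to any policy, including one that randomizes or uses data independent of the arrivals.

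**Theorem 2.** *Let $1\le\tau\le T$, and let $\pi$ act optimally in periods $\tau,\dots,1$. Let $U$ be the number of unsafe decisions that $\pi$ makes before period $\tau$. Then*
$$V_\tau^{\rm PH}-\mathbf EV^\pi\le\psi(\tau)+K\,\mathbf EU.$$

*Proof of Theorem 1.* By Proposition 1, Algorithm 1 has $U=0$. Apply Theorem 2. ∎

Theorem 2 also gives $V_\tau^{\rm PH}-V^*\le\psi(\tau)$. Advance knowledge of all but the last $\tau$ customers is therefore almost worthless.

We outline the proof of Theorem 2 here and give the details in Appendices A–C. The starting point is an exchange property of the DP.

**Lemma 2.** *Fix $\delta>0$. Let $b\ge0$ and $h\in\mathbb Z^n$ satisfy $b+Ah\ge0$. Suppose that every $x\in X(b,\bar\Lambda_t)$ satisfies*
$$x_{j-}\ge h_j+\delta t\quad\text{if }h_j>0,\qquad\qquad x_{j+}\ge-h_j+\delta t\quad\text{if }h_j<0.$$
*Then $V_t(b+Ah)\ge V_t(b)+r^\top h-Ke^{-ct}$.*

Call the seller with partial hindsight the *leader*. A *follower* starts where $\pi$ stands in period $\tau$. Since $\pi$ is optimal from then on, it suffices to find some way for the follower to catch up with the leader.

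Lemma 2 lets the follower cancel a difference in past decisions, provided that every DLP solution offers enough occasions to do so. Without ties, safe decisions guarantee this condition.

With ties, the leader can choose among many DLP solutions and can choose late. The follower then does not know which differences it will be able to cancel. We show that a bounded number of bits about the future would let it catch up while the remaining time shrinks by a constant factor. The follower guesses these bits, and a guard on its decisions makes a wrong guess almost free. There is time for $\Omega(\log\tau)$ attempts, which gives the polynomial rate.

## 4. Unknown Arrival Probabilities

Suppose that arrivals are stationary, that $\lambda$ is unknown, and that the seller holds $N\ge0$ independent samples from $\lambda$. Modify Algorithm 1 as follows.

- Let $\hat\lambda$ be the empirical distribution of all observations so far, or the uniform distribution if there are none.
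- Make an additional update whenever the number of observations is a power of two.
- In Phase II, solve the DP for the value of $\hat\lambda$ at the start of that phase.

**Theorem 3.** *For $\tau_0\le\tau<T$, the modified algorithm satisfies*
$$V^*-\mathbf EV^{\rm ALG}\le\psi(\tau)+Ke^{-cN}+\bar r\tau^2\sqrt{\frac n{N+T-\tau}},$$
*where $V^*$ is the optimal revenue of a seller who knows $\lambda$.*

*Proof.* A Phase I decision made after $M$ observations uses a list computed from at least $M/2$ of them. By Proposition 1 and (1), it is unsafe with probability at most $2ne^{-\delta_0^2M}$. Summing over $M\ge N$ gives $\mathbf EU\le Ke^{-cN}$. Theorem 2 then gives the first two terms for the policy that uses the true $\lambda$ in Phase II.

The laws of $\tau$ arrivals under $\lambda$ and $\hat\lambda$ differ by at most $\tau\|\lambda-\hat\lambda\|_1/2$ in total variation, and their revenue lies in $[0,\bar r\tau]$. Optimizing for $\hat\lambda$ therefore loses at most $\bar r\tau^2\|\lambda-\hat\lambda\|_1$. Finally, $\mathbf E\|\lambda-\hat\lambda\|_1\le\sqrt{n/(N+T-\tau)}$. ∎

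With $\tau=\lceil\log^2T\rceil$, the gap is bounded when $N=0$ and vanishes whenever $N\to\infty$.

## 5. Lower Bounds

The *majority rule* of Vera and Banerjee (2021) solves the DLP in every period and takes whichever of the two decisions the solution uses more. Its decisions are safe whenever they are feasible. Both instances below have one resource and unit consumption, and both satisfy Assumption 1. The first is among those tested by Sun et al. (2020).

**Proposition 2.**

*(a) Let $r=(2,1)$, $\lambda=(\frac12,\frac12)$ and $C=0.8T\in\mathbb Z$. For $4\le\tau<T$, every policy that uses the majority rule before period $\tau$ has gap at least $2^{-\tau-1}$. In particular, the majority rule itself has gap at least $1/32$.*

*(b) Let $r=(3,2,1)$ and $C=T/2$, with $T$ large. Every policy that learns $\lambda$ from $N$ samples and the arrivals has gap at least $10^{-N-1}/4$ under $\lambda=(0.1,0.1,0.8)$ or under $\lambda=(0.8,0.1,0.1)$.*

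*Proof.* (a) Consider the policy that accepts high fares while capacity lasts and accepts a low fare only when $b_t\ge t$. It sells all $C$ units, and it either accepts every high fare or accepts only high fares. Hence $V^*=\mathbf EV^{\rm HO}$.

The majority rule rejects only when $b_t\le3t/4$, and $3t/4<t-1$ for $t\ge5$. The inequality $b_t<t$ is therefore preserved down to period $\tau$.

With probability $2^{-\tau-1}$, the first customer has the low fare and the last $\tau$ have the high fare. The first customer is accepted, and one of the last $\tau$ must be rejected. The revenue is then at most $V^{\rm HO}-1$.

(b) Under the first distribution, Lemma 2 with $h=-\mathbf e_3$ gives
$$V_{T-1}(C)-V_{T-1}(C-1)\le1+o(1).$$
Under the second, Lemma 2 with $b=C-1$ and $h=\mathbf e_1$ shows that this difference is at least $3-o(1)$. If the first customer has type 2, then rejecting her loses at least $1/2$ under the first distribution, and accepting her loses at least $1/2$ under the second.

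Under both distributions, all $N$ samples and the first customer have type 2 with probability $10^{-N-1}$. On this event the policy behaves identically under the two distributions. It therefore errs with probability at least $1/2$ under one of them. ∎

## 6. Conclusion

On a fixed network, quantity-based NRM can be solved to any additive accuracy by first-order updates and a DP whose size is independent of the horizon and the capacities. The constant gap left by earlier algorithms is thus removable. We do not know whether the exponential rate persists when fares are tied, or for which large networks the final DP can be replaced by an efficient computation.

## Appendix A. Proofs of the Basic Lemmas

### A.1. Lemma 1

Let $\bar\theta$ be an upper bound on the ratios $r_j/a_{ij}$ with $a_{ij}>0$. By duality,
$$\phi(b,d)=\min_{\theta\in[0,\bar\theta]^m}\Big\{b^\top\theta+\sum_jd_j(r_j-A_j^\top\theta)^+\Big\}.\tag{4}$$
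The restriction to the box is valid because lowering a coordinate of $\theta$ to $\bar\theta$ does not increase the objective. Hence $\phi$ is Lipschitz.

Hoffman's theorem states that the distance from $x$ to a nonempty polyhedron $\{x':Bx'\le f\}$ is at most $\|(Bx-f)^+\|$ times a constant depending only on $B$. The set $X(b,d)$ is described by the constraints of (3) together with $r^\top x\ge\phi(b,d)$. The matrix of this system does not depend on $(b,d)$, which gives (b).

A point of $X(b,d)$ violates the system for $(b',d')$ by at most a constant times $\|(b,d)-(b',d')\|$. This gives the rest of (a). ∎

### A.2. Lemma 3

For any policy, define the hindsight loss in period $t$ by
$$\ell_t=\phi(b_t,\Lambda_t)-(\text{revenue in period }t)-\phi(b_{t-1},\Lambda_{t-1}).$$
These losses sum to $V^{\rm HO}$ minus the revenue of the policy. The next lemma is the compensated coupling of Vera and Banerjee (2021).

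**Lemma 3.** *Let $k$ be the decision taken in period $t$.*

*(a) We have $0\le\ell_t\le\kappa\bar a$. If $\mu_k(b_t,\Lambda_t)\ge1$, then $\ell_t=0$ and*
$$X(b_{t-1},\Lambda_{t-1})=\{x-\mathbf e_k:\ x\in X(b_t,\Lambda_t),\ x_k\ge1\}.$$

*(b) For fixed $\delta>0$, we have $\mathbf E[\ell_t\mathbf 1\{\mu_k(b_t,\bar\Lambda_t)\ge\delta t\}]\le Ke^{-ct}$.*

*(c) There is a constant $K_0$ such that, for all $t$ and $b$,*
$$\phi(b,\bar\Lambda_t)-\kappa\sqrt t-K_0\le\mathbf E\phi(b,\Lambda_t)-K_0\le V_t(b)\le\phi(b,\bar\Lambda_t).$$

*Proof.* (a) Adding $\mathbf e_k$ maps the feasible points for $(b_{t-1},\Lambda_{t-1})$ bijectively onto the feasible points for $(b_t,\Lambda_t)$ with $x_k\ge1$. It raises the objective by the revenue of period $t$. This gives every claim except the upper bound, which follows from Lemma 1(a).

(b) Suppose that $t\ge2/\delta$ and $\|\Lambda_t-\bar\Lambda_t\|\le\delta t/(2\kappa)$. Then $\mu_k(b_t,\bar\Lambda_t)\ge\delta t$ implies $\mu_k(b_t,\Lambda_t)\ge1$, and so $\ell_t=0$. Now use (1).

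(c) Consider the policy that takes the decision with the larger DLP margin whenever that decision is feasible. In period $s$ this margin is at least $\underline\lambda s/2$, so the decision is feasible for $s\ge2/\underline\lambda$. By (a) and (b), the expected losses have a bounded sum. This is the middle inequality. The first follows from (1), and the last follows from $V_t(b)\le\mathbf E\phi(b,\Lambda_t)$ and the concavity of $\phi$. ∎

### A.3. Lemma 4

**Lemma 4.** *Fix $\delta>0$. Let $y$ count the decisions made by an optimal policy that starts from $(t,b)$. With probability at least $1-Ke^{-ct}$, the vector $y$ is within $\delta t$ of $X(b,\bar\Lambda_t)$.*

*Proof.* Let $R_s$ be the revenue collected before period $s$. By (2), $W_s=R_s+V_s(b_s)$ is a martingale as $s$ decreases. Since $V_{s-1}$ is nondecreasing in capacity,
$$W_{s-1}-R_s\in[V_{s-1}(b_s),\ V_{s-1}(b_s)+\bar r].$$
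This interval is known before period $s$. For any $\zeta>0$, the Azuma–Hoeffding inequality therefore gives
$$\mathbf P\big(r^\top y<V_t(b)-\zeta t\big)\le e^{-2\zeta^2t/\bar r^2}.$$

Suppose that this event does not occur and that $\|\Lambda_t-\bar\Lambda_t\|\le\zeta t$. The vector $y$ is feasible for $(b,\Lambda_t)$. By Lemma 3(c), it is suboptimal by at most $(\kappa+1)\zeta t+\kappa\sqrt t+K_0$. Lemma 1(b), followed by Lemma 1(a), places $y$ within $\delta t$ of $X(b,\bar\Lambda_t)$ when $\zeta$ is small and $t$ is large. Small values of $t$ are absorbed in $K$. ∎

### A.4. Lemma 2

Start with capacity $b+Ah$, and simulate an optimal policy that has capacity $b$ on the same arrivals. Copy its decisions, with the following exceptions. If $h_j>0$, reverse its first $h_j$ rejections of type $j$. If $h_j<0$, reverse its first $|h_j|$ acceptances of type $j$. Reject any request that does not fit.

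Let $E$ be the event of Lemma 4. On $E$, the simulated policy offers enough occasions for all the reversals. The planned total consumption is then $Ay+Ah\le b+Ah$. Since $A\ge0$, every planned acceptance fits, and the revenue is $r^\top y+r^\top h$.

Outside $E$ the revenue is nonnegative. The hypothesis implies $\sum_j|h_j|\le t$, so
$$V_t(b+Ah)\ge V_t(b)+r^\top h-2\bar rt\,\mathbf P(E^c).\qquad∎$$

### A.5. Lemma 5

The *leader* attains $V^{\rm PH}_\tau$. Its decisions before period $\tau$ are a fixed function of the arrivals before that period. Afterwards it follows a fixed deterministic optimal policy. From period $\tau$ on, an online seller can therefore simulate it.

A *follower* runs $\pi$ before period $\tau$. It then uses any feasible online rule until $\nu$ periods remain, where $\nu\le\tau$ is a stopping time, and acts optimally afterwards. Superscripts L and F distinguish the two sellers. For each we put $W_t=R_t+V_t(b_t)$, where $R_t$ is the revenue collected before period $t$. The losses $\ell_t$ below are those of the follower.

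**Lemma 5.** *For every follower and every $\xi\ge0$,*
$$V^{\rm PH}_\tau-\mathbf EV^\pi\le\xi+K_0\,\mathbf P\big(W^{\rm F}_\nu<W^{\rm L}_\nu-\xi\big)+\mathbf E\sum_{t>\nu}\ell_t.$$

*Proof.* Since $\pi$ is optimal from period $\tau$ on, $\mathbf EV^\pi\ge\mathbf EW^{\rm F}_\nu$. By optional stopping, $V^{\rm PH}_\tau=\mathbf EW^{\rm L}_\nu$.

Let $\mathbf E_\nu$ denote expectation given the history before period $\nu$. The leader never earns more than $V^{\rm HO}$, so $W^{\rm L}_\nu\le\mathbf E_\nu V^{\rm HO}$. Lemma 3(c) gives
$$W^{\rm F}_\nu\ge\mathbf E_\nu\Big[V^{\rm HO}-\sum_{t>\nu}\ell_t\Big]-K_0.$$
Hence $W^{\rm L}_\nu-W_\nu^{\rm F}\le K_0+\mathbf E_\nu\sum_{t>\nu}\ell_t$. Use this bound when the difference exceeds $\xi$, and take expectations. ∎

By Lemma 3(a) and (b),
$$\mathbf E\sum_{t>\tau}\ell_t\le Ke^{-c\tau}+\kappa\bar a\,\mathbf EU.\tag{5}$$
Lemma 5 with $\nu=\tau$ and $\xi=0$ thus proves Theorem 2 for bounded $\tau$. In Appendices B and C we may assume that $\tau$ exceeds any given constant.

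## Appendix B. Proof of Theorem 2 without Ties

Take $\nu=\tau$ and $\zeta=\eta/(32\kappa^2)$. Let $G$ be the event that $U=0$ and $\|\Lambda_t-\bar\Lambda_t\|\le\zeta t$ for all $\tau\le t\le T$. Then $\mathbf P(G^c)\le\mathbf EU+Ke^{-c\tau}$. By Lemma 5 and (5), it suffices to show that $W_\tau^{\rm F}\ge W_\tau^{\rm L}-Ke^{-c\tau}$ on $G$.

Let $p$ and $z$ count the decisions of the follower and the leader before period $\tau$. Let $v$ be the unique point of $X(C,\Lambda_T)$.

On $G$, the follower's decision $k$ in a period $t>\tau$ has $\mu_k(b^{\rm F}_t,\Lambda_t)\ge\eta t/2\ge1$. By Lemma 3(a), the follower incurs no loss before period $\tau$, and its remaining hindsight solution is always $v$ minus its past decisions. Considering the last use of each decision gives
$$v_k\ge p_k+\eta\tau/2-1\qquad\text{whenever }p_k>0.\tag{6}$$

Let $x'$ be the point of $X(b^{\rm L}_\tau,\Lambda_\tau)$. Then $z+x'$ is feasible for $(C,\Lambda_T)$. By the definition of the leader, $W_\tau^{\rm L}\ge W_\tau^{\rm F}$. Lemmas 1(a) and 3(c) therefore give
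$$\begin{aligned}r^\top(z+x')&\ge W^{\rm L}_\tau-\kappa\zeta\tau\ \ge\ W^{\rm F}_\tau-\kappa\zeta\tau\\&\ge R^{\rm F}_\tau+\phi(b^{\rm F}_\tau,\Lambda_\tau)-2\kappa\zeta\tau-\kappa\sqrt\tau-K_0\\&\ge V^{\rm HO}-3\kappa\zeta\tau.\end{aligned}$$
By Lemma 1(b), $\|z+x'-v\|\le3\kappa^2\zeta\tau$. By Lemma 1(a), the point $x$ of $X(b^{\rm L}_\tau,\bar\Lambda_\tau)$ then satisfies
$$\|z+x-v\|\le4\kappa^2\zeta\tau=\eta\tau/8.$$
Together with (6), this gives
$$x_k\ge p_k-z_k+\eta\tau/4\qquad\text{whenever }p_k>z_k.$$

Put $h_j=z_{j+}-p_{j+}=p_{j-}-z_{j-}$. The last display is the hypothesis of Lemma 2 at $(\tau,b_\tau^{\rm L})$ with $\delta=\eta/4$. Since $b^{\rm F}_\tau=b^{\rm L}_\tau+Ah$ and $R^{\rm F}_\tau=R^{\rm L}_\tau-r^\top h$, that lemma yields $W_\tau^{\rm F}\ge W_\tau^{\rm L}-Ke^{-c\tau}$. ∎

## Appendix C. Proof of Theorem 2 with Ties

After rescaling $A$ and $C$, we may assume that $A$ is integral.

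When convenient, we append to a point $x$ of (3) the $m$ unused capacities $b-Ax$. The feasible points are then the nonnegative vectors of an affine space. Its direction space $\mathcal N\subset\mathbb R^{2n+m}$ is rational and depends only on $A$. In particular, a point of this affine space that lies coordinatewise between two feasible points is feasible.

A *position* is a pair $(R,b)$ of collected revenue and remaining capacity. We say that $(R',b')$ *dominates* $(R,b)$ in period $t$ if $R'\ge R$ and $b'\ge\min\{b,\bar at\mathbf 1\}$. A seller in the dominating position can copy every later decision of the other seller, and remains in a dominating position by doing so. Hence $R'+V_t(b')\ge R+V_t(b)$.

### C.1. Lemma 6

This lemma is a variant of the proximity argument of Cook et al. (1986).

**Lemma 6.** *There is $\Gamma\ge1$, depending only on $A$, such that for every $g\in\mathcal N$ and $\alpha\ge1$ some $g'\in\mathcal N$ has the following properties:*

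1. *each coordinate $g'_k$ lies between $0$ and $g_k$;*
2. *$g-g'$ is integral;*
3. *$\|g'\|\le\Gamma\alpha$;*
4. *$|g'_k|\ge\alpha$ whenever $g'_k\ne g_k$.*

*Proof.* The intersection of $\mathcal N$ with an orthant is generated by finitely many integer vectors $g^i$. Choose $\Gamma\ge2\sum_i\|g^i\|$ for every orthant. In an orthant containing $g$, write $g=\sum_i\alpha_ig^i$ with $\alpha_i\ge0$.

If $\alpha_i<\alpha$, put $\alpha_i'=\alpha_i$. Otherwise choose $\alpha_i'\in[\alpha,\alpha+1)$ so that $\alpha_i-\alpha'_i$ is a nonnegative integer. Put $g'=\sum_i\alpha_i'g^i$. The generators are integral and agree in sign in each coordinate, so all four properties follow. ∎

### C.2. Lemma 7

The next lemma says that decisions with large margins cannot exhaust the margins of earlier decisions.

**Lemma 7.** *Let $\gamma\ge\Gamma$. Suppose that, in every period $u>t$, the decision $k$ taken has $\mu_k(b_u,\Lambda_u)\ge\gamma+1$. Then some $x\in X(b_t,\Lambda_t)$ has $x_k\ge\gamma/(2n\Gamma)$ for every decision $k$ taken in those periods.*

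*Proof.* Let $k$ be taken in period $u$. By Lemma 3(a), $\mu_k(b_{u-1},\Lambda_{u-1})\ge\gamma$.

Consider another decision $k'\ne k$. Choose $x,x'\in X(b_u,\Lambda_u)$ that maximize coordinates $k$ and $k'$, respectively. Apply Lemma 6 with $g=x'-x$ and $\alpha=\gamma/\Gamma$.

The points $x+g'$ and $x'-g'$ lie between $x$ and $x'$, so both are feasible. Their values sum to twice the optimum, so both are optimal. By property 3, coordinate $k$ of $x+g'$ is at least 1. Since $g_{k'}\ge0$, properties 1 and 4 show that its coordinate $k'$ is at least $\min\{x'_{k'},\alpha\}$. Lemma 3(a) now gives
$$\mu_{k'}(b_{u-1},\Lambda_{u-1})\ge\min\{\mu_{k'}(b_u,\Lambda_u),\ \gamma/\Gamma\}.$$

Thus every decision, once taken, keeps a margin of at least $\gamma/\Gamma$ down to period $t$. Average the $2n$ points of $X(b_t,\Lambda_t)$ that attain the margins. ∎

### C.3. The follower

The follower is only a device for the proof. Fix the constants
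$$\omega=\frac{\underline\lambda}{24n\kappa\bar a},\qquad\beta=\frac{\underline\lambda\omega}{12},\qquad M=\Big\lceil\frac{20n\Gamma^2\bar a}{\beta}\Big\rceil,\qquad\zeta=\frac{\beta}{16\kappa M}.$$

**Stages.** A stage that starts in period $t$ has parameters
$$s=\lfloor t/M\rfloor,\qquad w=\lceil\omega s\rceil,\qquad\sigma=\lceil\beta s\rceil,\qquad t'=s-w.$$
It consists of an *approach* in periods $t,\dots,s+1$ and a *window* in periods $s,\dots,t'+1$. The next stage starts in period $t'$.

The first stage starts in period $\tau$, and we use only stages with $t'\ge\sqrt\tau$. For large $\tau$, every stage satisfies
$$Ms\le t\le2Ms,\qquad w\le2\omega s,\qquad3\sigma\le5\beta s,\qquad\sigma\le\omega s/6,\qquad t'\ge s/2.$$
In particular $t'\ge t/(4M)$, so there are at least $\lfloor\log\tau/(2\log4M)\rfloor$ stages.

**Scripts.** At the start of a stage, the follower draws a *script* uniformly at random. For each type $j$, a script specifies

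- a label, *rigid* or *flexible*;
- a decision $k(j)\in\{j+,j-\}$, whose opposite we write $\bar k(j)$;
- a quota $q_j\in\{0,\sigma,2\sigma,\dots,\lfloor2M/\beta\rfloor\sigma\}$.

The number $Q$ of scripts is a constant. Call $h\in\mathbb Z^n$ *aligned* if $h_j\ge0$ whenever $k(j)=j-$, and $h_j\le0$ whenever $k(j)=j+$. The script prescribes the following behavior.

1. In the approach, take $\bar k(j)$ for the first $q_j$ customers of type $j$, and take $k(j)$ for the others.
2. At the start of period $s$, choose an aligned $h$ with $\|h\|\le2\sigma$ such that $(R^{\rm F}_s+r^\top h,\ b^{\rm F}_s-Ah)$ dominates the leader's position. Use $h=0$ if there is none. This choice uses only the past.
3. In the window, always take $k(j)$ for a rigid type. For a flexible type, copy the leader, but reverse the first $|h_j|$ occasions on which the leader takes $k(j)$.

**Guard.** If the decision $k$ prescribed in period $u$ has $\mu_k(b_u^{\rm F},\bar\Lambda_u)<\beta s/2$, the follower takes $\bar k$ instead. Since $\bar\Lambda_{u,j}\ge\underline\lambda s/2\ge\beta s$, the decision actually taken always has
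$$\text{DLP margin}\ \ge\ \beta s/2\ \ge\ \beta u/(4M).\tag{7}$$
In particular, it is feasible.

**Stopping.** Let $\xi=Ke^{-c\sqrt\tau}$, with the constants of Lemma 2 for $\delta=\eta$. A stage *succeeds* if $W^{\rm F}_{t'}\ge W^{\rm L}_{t'}-\xi$. Let $\nu$ be the value of $t'$ for the first successful stage, or for the last stage if none succeeds.

### C.4. Lemma 8

Let $H\ge0$ be $V^{\rm HO}$ minus the leader's total revenue. Let $G$ be the event that
$$U=0,\qquad H\le\zeta\sqrt\tau,\qquad\|\Lambda_u-\bar\Lambda_u\|\le\zeta u\ \text{ for all }\sqrt\tau\le u\le T.$$
This event does not depend on the scripts.

**Lemma 8.** *Fix arrivals and a run of $\pi$ for which $G$ holds. In every stage, whatever scripts were drawn earlier, at least one script succeeds.*

*Proof.* Let $p$ count the follower's decisions before the stage. Let $z$ count the leader's decisions over the whole horizon, and let $y$ count the leader's decisions in periods $s,\dots,1$.

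*Step 1: the follower has room.* We claim that each earlier decision of the follower had hindsight margin $\mu_k(b^{\rm F}_u,\Lambda_u)\ge\beta t/4$ in the period $u$ in which it was taken.

For $u>\tau$, this margin is at least $(\eta-\kappa\zeta)u\ge\beta t$. In an earlier stage, with parameter $s^\circ\ge t$, the bound (7) shows that it is at least
$$\beta s^\circ/2-2\kappa\zeta Ms^\circ\ge\beta t/4.$$
This proves the claim.

Apply Lemma 7 with $\gamma=\beta t/5$, and add $p$ to the resulting point. By Lemma 3(a), we obtain $v\in X(C,\Lambda_T)$ with
$$v_k\ge p_k+\frac{\beta t}{10n\Gamma}\ge p_k+2\Gamma\bar as\qquad\text{whenever }p_k>0.\tag{8}$$

*Step 2: a reachable target dominates the leader.* Apply Lemma 6 with $g=z-v$ and $\alpha=\bar as$, and put $f=v+g'$. Then $f-z$ is integral, and both $f$ and $z-g'$ are feasible for $(C,\Lambda_T)$. Optimality of $v$ gives $r^\top(z-g')\le r^\top v$, that is,
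$$r^\top f\ge r^\top z=V^{\rm HO}-H.\tag{9}$$

If $f_k<z_k$ in some coordinate, then $g'_k<g_k$. Properties 1 and 4 then give $g'_k\ge\bar as$. Hence
$$f_k\ge\min\{z_k,\bar as\}\tag{10}$$
in every coordinate, including the unused capacities.

On the decision coordinates, put $\tilde p=f-y$. This integer vector assigns a decision to each customer who arrives before period $s$. We claim that $\tilde p\ge p$. If $p_k>0$, then (8) and property 3 give $f_k\ge p_k+s\ge p_k+y_k$. If $p_k=0$, then (10) gives $f_k\ge y_k$.

Put $\tilde b=C-A\tilde p$, which equals $(C-Af)+Ay$. By (9) and (10), the position $(r^\top\tilde p,\tilde b)$ dominates the leader's position in period $s$.

We also record a consequence of (9). Let $s\le u\le t$, and let $p'$ assign decisions to the customers before period $u$, with $0\le p'\le f$. Then $f-p'$ is feasible for $(C-Ap',\Lambda_u)$ and is suboptimal by at most $H$. Since $\kappa H+\kappa\zeta u\le\beta s/4$, Lemma 1 gives
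$$\operatorname{dist}\big(f-p',\ X(C-Ap',\bar\Lambda_u)\big)\le\beta s/4.\tag{11}$$

*Step 3: the script.* Label type $j$ flexible if both of its decisions have margin at least $\underline\lambda s/2$ at $(\tilde b,\bar\Lambda_s)$. In that case, let $k(j)$ be a decision that the leader takes for at least half of the type-$j$ customers in the window. The window contains at least $\underline\lambda w-2\zeta s\ge11\beta s$ such customers. The leader therefore takes $k(j)$ at least $3\sigma$ times in the window.

Otherwise, label type $j$ rigid, and choose $k(j)$ so that $\bar k(j)$ has margin below $\underline\lambda s/2$. Then
$$x_{k(j)}\ge\underline\lambda s/2\qquad\text{for all }x\in X(\tilde b,\bar\Lambda_s).\tag{12}$$
Applying (11) with $p'=\tilde p$ and $u=s$ gives $y_{k(j)}\ge\underline\lambda s/2-\beta s/4\ge3\sigma$. Thus $y_{k(j)}\ge3\sigma$ for every type, flexible or rigid.

Put $D_j=\tilde p_{\bar k(j)}-p_{\bar k(j)}$. Since $\tilde p\ge p$, this number lies between 0 and the number of type-$j$ customers in the approach. Set
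$$q_j=\sigma\max\{\lfloor D_j/\sigma\rfloor-1,\ 0\}.$$
This is an admissible quota, because $D_j\le t\le2Ms$. Moreover $0\le D_j-q_j\le2\sigma$, and $D_j-q_j\ge\sigma$ whenever $q_j>0$.

*Step 4: the approach.* If the script is followed, the follower's counts at the start of period $s$ are
$$\tilde p_{\bar k(j)}-(D_j-q_j)\quad\text{for }\bar k(j),\qquad\qquad\tilde p_{k(j)}+(D_j-q_j)\quad\text{for }k(j).\tag{13}$$
The first count is at most $f_{\bar k(j)}$, and it is at most $f_{\bar k(j)}-\sigma$ if $q_j>0$. The second is at most $f_{k(j)}-y_{k(j)}+2\sigma\le f_{k(j)}-\sigma$.

Throughout the approach, the counts $p'$ therefore satisfy $p'\le f$, and each prescribed decision $k$ has $f_k-p'_k\ge\sigma$. By (11), its DLP margin is at least $\sigma-\beta s/4\ge\beta s/2$. The guard never acts, so (13) holds.

By (13), the follower's position differs from $(r^\top\tilde p,\tilde b)$ through an aligned vector of norm at most $2\sigma$. The follower thus finds a valid $h$ in period $s$, although it need not be this particular vector.

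*Step 5: the window.* Let a *shadow* start period $s$ in position $(R^{\rm F}_s+r^\top h,\ b^{\rm F}_s-Ah)$ and copy the leader. The shadow dominates the leader throughout the window.

For $t'\le u\le s$, the capacities of the follower and of the shadow are within
$$4n\bar a\sigma+\bar aw\le3n\bar a\omega s$$
of $\tilde b$, and $\|\bar\Lambda_u-\bar\Lambda_s\|\le w$. By Lemma 1(a), their DLP solution sets are within Hausdorff distance $3n\kappa\bar a\omega s=\underline\lambda s/8$ of $X(\tilde b,\bar\Lambda_s)$. By (12) and the definition of flexible types, every prescribed decision has margin at least $3\underline\lambda s/8$. Again the guard never acts.

Let $(\hat R,\hat b)$ be the shadow's position at the start of period $t'$. The follower's position is $(\hat R-r^\top h',\ \hat b+Ah')$ for an aligned vector $h'$ with the following properties.

- For a flexible type, $h'_j=0$. The leader took $k(j)$ at least $3\sigma\ge|h_j|$ times in the window, so all the reversals were made.
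- For a rigid type, $|h'_j|\le2\sigma+w\le\underline\lambda s/8$.

By (12), every $x\in X(\hat b,\bar\Lambda_{t'})$ satisfies
$$x_{k(j)}\ge3\underline\lambda s/8\ge|h_j'|+\eta t'$$
for every rigid type $j$. Lemma 2 now gives
$$W^{\rm F}_{t'}\ge\hat R+V_{t'}(\hat b)-\xi\ge W^{\rm L}_{t'}-\xi.\qquad∎$$

### C.5. Theorem 2

The leader's expected revenue is at least $V^*$, so $\mathbf EH\le K_0$ by Lemma 3(c). Markov's inequality and (1) give
$$\mathbf P(G^c)\le\mathbf EU+K\tau^{-1/2}.$$

Condition on all the arrivals, on the run of $\pi$, and on the earlier scripts. On $G$, Lemma 8 shows that the next stage succeeds with probability at least $1/Q$. Therefore
$$\mathbf P\big(W^{\rm F}_\nu<W^{\rm L}_\nu-\xi\big)\le\mathbf P(G^c)+(1-1/Q)^{\lfloor\log\tau/(2\log4M)\rfloor}\le\mathbf EU+K\tau^{-c}.$$

Finally, (5), (7) and Lemma 3(b) with $\delta=\beta/(4M)$ give
$$\mathbf E\sum_{t>\nu}\ell_t\le\kappa\bar a\,\mathbf EU+Ke^{-c\sqrt\tau}.$$
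Substituting both bounds into Lemma 5 proves the theorem. ∎

## Appendix D. Proof of Proposition 1

Put $g^l=\sum_j\hat\lambda_jy^l_jA_j-\rho$, so that $\|g^l\|_2^2\le m\bar a^2$. Define
$$\hat x_{j+}=\frac{\hat\lambda_j}\tau\sum_ly^l_j,\qquad\hat x_{j-}=\hat\lambda_j-\hat x_{j+}.$$

For $\theta\ge0$, expand $\|\theta^{l+1}-\theta\|_2^2$, use that projection does not increase distances, and sum over $l$. This gives
$$\frac1\tau\sum_l(\theta-\theta^l)^\top g^l\le\frac{\|\theta\|_2^2+m\bar a^2}{2\sqrt\tau}.$$
Weak duality gives $\sum_j\hat\lambda_jy_j^lr_j-(\theta^l)^\top g^l\ge\phi(\rho,\hat\lambda)$ for every $l$. Averaging over $l$, we obtain
$$\phi(\rho,\hat\lambda)-r^\top\hat x+\theta^\top(A\hat x-\rho)\le\frac{\|\theta\|_2^2+m\bar a^2}{2\sqrt\tau}.$$

Taking $\theta=0$ shows that $r^\top\hat x\ge\phi(\rho,\hat\lambda)-K/\sqrt\tau$. Next let $\theta^*$ attain (4) for $(\rho,\hat\lambda)$. The left side above is nonnegative at $\theta^*$, so taking $\theta=\theta^*+\mathbf e_i$ gives $(A\hat x-\rho)_i\le K/\sqrt\tau$.

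By Lemma 1(b), $\hat x$ is within $K/\sqrt\tau$ of $X(\rho,\hat\lambda)$. This set equals $X(b_t/t,\hat\lambda)$, because a capacity of at least $\bar a$ per period imposes no restriction.

The decision $k$ that the list assigns to type $j$ has $\hat x_k\ge\hat\lambda_j/2\ge(\underline\lambda-\delta_0)/2$. Moreover,
$$\|(b_u,\bar\Lambda_u)-(b_t,t\hat\lambda)\|\le(\bar a/\tau+\delta_0)t.$$
Scaling by $t$ and applying Lemma 1(a) gives
$$\mu_k(b_u,\bar\Lambda_u)\ge t\Big(\frac{\underline\lambda-\delta_0}2-\frac K{\sqrt\tau}-\frac{\kappa\bar a}\tau-\kappa\delta_0\Big).$$

With $\delta_0=\underline\lambda/(16\kappa)$ and $\tau_0$ large, the right side is at least $\eta t\ge\eta u\ge1$. The listed decision is therefore feasible and safe. ∎
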